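\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\n}{\mathbf n}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[One positive bubble admits at most four negative ones]{One positive bubble admits at most four negative ones: sharp thresholds without symmetry in an almost critical problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which $N\ge3$ and $k\ge1$ the Dirichlet problem for $-\Delta u=|u|^{2^*-2-\e}u$ in the unit ball of $\R^N$ has solutions which, as $\e\to0^+$, develop one positive and $k$ negative bubbles at distinct interior points. This happens if and only if $k\le2$, or $k=3$ and $N\ge13$, or $k=4$ and $N\ge84$. No assumption is made on symmetry or on the concentration rates. Rago, Vaira and Wu had treated the case of a regular polygon around the centre, where the threshold for $k=3$ is $N=13$ and $k\ge4$ is impossible. We show that their threshold holds for arbitrary configurations, that four negative bubbles do occur, at the vertices of a regular tetrahedron, and that five or more never do.
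\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the blow-up of sign-changing solutions to
\begin{equation}\label{pb}
\begin{cases}
-\Delta u=|u|^{2^*-2-\e}u&\text{in }\B,\\
u=0&\text{on }\partial\B,
\end{cases}
\end{equation}
where $\B$ is the unit ball of $\R^N$, $N\ge3$, $2^*=\frac{2N}{N-2}$ and $\e\to0^+$.

For $\e=0$ only the trivial solution exists \cite{Po}, so nontrivial solutions of bounded energy must concentrate. For positive solutions, concentration at one point is described in \cite{H,R} and concentration at several points in \cite{BLR}. The latter cannot take place in a convex domain \cite{GrTa}. Thus bubbles of one sign cannot stay in equilibrium in the ball, and one may ask how many of them a single bubble of the opposite sign can hold apart.

One positive and one negative bubble coexist in every bounded domain \cite{BMP}; see \cite{BEP} for the classification of such low energy solutions, and \cite{PW,MuPi} for towers of bubbles at one point. In the ball, Bartsch, D'Aprile and Pistoia \cite{BDP} obtained, for all $N\ge3$, solutions with a positive bubble at the centre and two antipodal negative ones.

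The work closest to ours is that of Rago, Vaira and Wu \cite{RVW}. They place the positive bubble at the centre and $k\ge3$ equal negative bubbles at the vertices of a regular polygon, with all concentration parameters of order $\e^{1/(N-2)}$. They prove that such solutions exist exactly when $k=3$ and $N\ge13$. The same ansatz is studied for the Brezis--Nirenberg problem in \cite{PRV2,PRV3}. These results concern a three-parameter family of configurations, and they leave open what happens outside it.

Here we drop the ansatz. Let $P\U_{\delta,\xi}$ be the projected bubble (see Section~\ref{sec:setting}) and let $\|\cdot\|$ be the norm of $H^1_0(\B)$. A sequence $u_n$ of solutions of \eqref{pb} with $\e=\e_n\to0^+$ is \emph{of type $(1,k)$} if
\begin{equation}\label{type}
\Big\|u_n-P\U_{\delta_{0,n},\xi_{0,n}}+\sum_{j=1}^kP\U_{\delta_{j,n},\xi_{j,n}}\Big\|\to0,
\qquad \delta_{i,n}\to0,\qquad \xi_{i,n}\to\xi_i,
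\end{equation}
where $\xi_0,\dots,\xi_k$ are distinct points of $\B$. Nothing is required of the position of these points, or of the size of the $\delta_{i,n}$ relative to each other or to $\e_n$.

\begin{theorem}\label{thm:main}
Let $N\ge3$ and $k\ge1$. Problem \eqref{pb} has a sequence of solutions of type $(1,k)$ if and only if
\[
k\le2,\qquad\text{or}\qquad k=3\ \text{ and }\ N\ge13,\qquad\text{or}\qquad k=4\ \text{ and }\ N\ge84 .
\]
\end{theorem}

Existence for $k=1,2,3$ is due to \cite{BMP}, \cite{BDP} and \cite{RVW} respectively. The rest is contained in the next theorem. In it, $\theta_1,\dots,\theta_4$ are the vertices of a regular tetrahedron inscribed in the unit sphere of $\R^3\times\{0\}$, and $\Gamma$ is the product of its symmetry group with $O(N-3)$.

\begin{theorem}\label{thm:parts}
\begin{enumerate}[label=(\roman*)]
\item\emph{(\textbf{Existence})} Let $N\ge84$. For all small $\e>0$, problem \eqref{pb} has two distinct $\Gamma$-invariant solutions
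\[
u^{(i)}_\e=P\U_{\delta^{(i)}_{0,\e},0}-\sum_{j=1}^4P\U_{\delta^{(i)}_{1,\e},\,\rho^{(i)}_\e\theta_j}+\phi^{(i)}_\e,\qquad i=1,2 .
\]
As $\e\to0$, $\|\phi_\e^{(i)}\|\to0$, the ratios $\delta^{(i)}_{l,\e}/\e^{1/(N-2)}$ have positive finite limits, and $\rho_\e^{(i)}\to\rho^{(i)}$ with $0<\rho^{(1)}<\sqrt{0.2464}<\rho^{(2)}<1$.
\item\emph{(\textbf{Nonexistence})} Let $k=3$ and $N\le12$, or $k=4$ and $N\le83$, or $k\ge5$. Then the reduced function $\Psi_k$ in \eqref{psi}, which depends on all $k+1$ points and all $k+1$ rates, has no critical point, and \eqref{pb} has no sequence of solutions of type $(1,k)$.
\end{enumerate}
\end{theorem}

So the threshold $N=13$ of \cite{RVW} belongs to the equation, while the failure of $k=4$ found there comes from the planar ansatz. The following heuristic, which is not used in the proofs, explains the number four. In high dimension, $k$ negative bubbles at distance $\rho$ from a central positive one balance the boundary when $k\rho^2\approx1$. Their mutual attraction is exponentially small if their distances exceed $1-\rho^2$, and exponentially large if these are smaller. The square violates this constraint, and the regular simplex satisfies it when $2k^2>(k-1)^3$, that is, for $k\le4$.

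We do not consider blow-up points which merge or reach $\partial\B$, as they do in towers. Nor do we claim that the solutions in the admissible range are all symmetric.

The proof of nonexistence starts by writing $\Psi_k$ in terms of the hyperbolic distances between the bubbles. We then look at the negative bubble farthest from the positive one. A geometric inequality (Lemma~\ref{lem:geom}) shows that the other negative bubbles cannot all be far from it, and this gives a lower bound for the interaction of every negative bubble with the positive one. The sum of these interactions is bounded above, which limits $k$. The two sharp thresholds come from an exact quadratic identity, which the arithmetic--geometric mean inequality reduces to one variable. The numerical inequalities below are evaluations of explicit elementary expressions at finitely many points.

Section~\ref{sec:setting} introduces $\Psi_k$ and relates it to \eqref{pb}. Section~\ref{sec:ineq} derives the basic inequalities at a critical point. Theorem~\ref{thm:parts}(ii) is proved in Section~\ref{sec:non} and Theorem~\ref{thm:parts}(i) in Section~\ref{sec:ex}. The Appendix contains some estimates in one variable.

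\section{Setting and the reduced problem}\label{sec:setting}

\subsection{Setting}
We write $\gamma:=\frac{N-2}2$, $a_0:=1$ and $a_1=\dots=a_k:=-1$. The Green function of the ball and its regular part are
\[
G(x,y)=|x-y|^{-2\gamma}-H(x,y),\qquad H(x,y)=\big(1-2x\cdot y+|x|^2|y|^2\big)^{-\gamma}.
\]
The bubbles are
\[
\U_{\delta,\xi}(x)=\alpha_N\delta^\gamma(\delta^2+|x-\xi|^2)^{-\gamma},\qquad \alpha_N=(N(N-2))^{\gamma/2},
\]
and $P\U_{\delta,\xi}\in H^1_0(\B)$ is defined by $\Delta P\U_{\delta,\xi}=\Delta\U_{\delta,\xi}$ in $\B$. We put $\U:=\U_{1,0}$ and, with the normalization of \cite{RVW},
\[
\omega_N:=\frac1{2^*}\int_{\R^N}\U^{2^*},\qquad
\mathtt d_N:=\frac{\omega_N}{\alpha_N\int_{\R^N}\U^{2^*-1}}=\frac{\omega_N}{\alpha_N^2(N-2)|\mathbb S^{N-1}|}.
\]

\subsection{The reduced function}
Let $\mathcal M_k$ be the set of $(\Lambda,\xi)\in(0,\infty)^{k+1}\times\B^{k+1}$ with $\xi_0,\dots,\xi_k$ distinct, and let
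\begin{equation}\label{psi}
\Psi_k(\Lambda,\xi):=\frac12\sum_{i=0}^k\Lambda_i^2H(\xi_i,\xi_i)-\sum_{0\le i<j\le k}a_ia_j\Lambda_i\Lambda_jG(\xi_i,\xi_j)-\sum_{i=0}^k\log\Lambda_i .
\end{equation}
Set $\mathcal V_\e:=\sum_ia_iP\U_{\delta_i,\xi_i}$ with $\delta_i^{N-2}=\mathtt d_N\e\Lambda_i^2$, and let $J_\e$ be the energy functional of \eqref{pb}. The following Lyapunov--Schmidt reduction is needed only for existence. It is taken from \cite[Lemmas 2.1, 2.2 and Proposition 2.3]{BDP2}; see also \cite{BLR,BMP} and \cite[Section 2]{RVW}.

\begin{proposition}\label{prop:red}
Let $\mathcal C\subset\mathcal M_k$ be compact, and let $\mathcal K$ be the span of the derivatives of the $P\U_{\delta_i,\xi_i}$ with respect to $\delta_i$ and $\xi_i$. For $\e$ small and $(\Lambda,\xi)\in\mathcal C$ there is a unique small $\phi_\e\in\mathcal K^\perp$ with $\nabla J_\e(\mathcal V_\e+\phi_\e)\in\mathcal K$. It is of class $C^1$ in $(\Lambda,\xi)$, and $\|\phi_\e\|\to0$ uniformly. At a critical point of $\widetilde J_\e:=J_\e(\mathcal V_\e+\phi_\e)$ the function $\mathcal V_\e+\phi_\e$ solves \eqref{pb}. Moreover $\widetilde J_\e=C_\e+\omega_N\e\Psi_k+o(\e)$ in $C^1(\mathcal C)$, for some constants $C_\e$.
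\end{proposition}

For nonexistence we need a converse in which the rates are not prescribed. We obtain it from Poho\v zaev identities, a method familiar from the case of positive solutions \cite{H,R}.

\begin{proposition}\label{prop:limit}
Let $u_n$ be of type $(1,k)$. Along a subsequence, $\delta_{i,n}^{N-2}/(\mathtt d_N\e_n)\to\Lambda_i^2$ with $\Lambda_i\in(0,\infty)$, and $(\Lambda,\xi)$ is a critical point of $\Psi_k$.
\end{proposition}

\begin{proof}
Put $q_n:=2^*-1-\e_n$, $f_n:=|u_n|^{q_n-1}u_n$ and $\delta_n:=\max_i\delta_{i,n}$. We may assume that $(\delta_{i,n}/\delta_n)^\gamma\to\lambda_i$, so that $\max_i\lambda_i=1$.

\emph{Step 1: the limit profile.} The functions $v=\delta_{i,n}^\gamma u_n(\xi_{i,n}+\delta_{i,n}\,\cdot)$ converge to $a_i\U$ in $L^{2^*}_{\rm loc}$ and solve $-\Delta v=\delta_{i,n}^{\gamma\e_n}|v|^{q_n-1}v$. Hence $\delta_{i,n}^{\e_n}\to1$. Let $E:=\B\setminus\bigcup_iB(\xi_{i,n},R\delta_{i,n})$. By \eqref{type}, $\limsup_n\|u_n\|_{L^{2^*}(E)}\to0$ as $R\to\infty$.

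Fix $q\in(\frac N{N-2},2^*-1)$ and define $s\in(1,\frac{2N}{N+2})$ by $\frac1s=\frac1q+\frac2N$. The Hardy--Littlewood--Sobolev and H\"older inequalities give
\[
\|u_n\|_{L^q}\le C\|f_n\|_{L^s}\le C\|u_n\|_{L^{2^*}(E)}^{q_n-1}\|u_n\|_{L^q}+C(R\delta_n)^{N/q-\gamma}.
\]
Choosing one large $R$, we get $\|u_n\|_{L^q}\le C\delta_n^{N/q-\gamma}$. Interpolation between $L^q$ and $L^{2^*}$ now yields, for every $R$,
\[
\int_E|f_n|\le C\delta_n^\gamma\|u_n\|_{L^{2^*}(E)}^{\vartheta}
\]
with $C$ and $\vartheta>0$ independent of $R$ and of large $n$. It follows that $\delta_n^{-\gamma}f_n$ converges weakly to the measure with mass $a_i\lambda_i\int\U^{2^*-1}$ at each $\xi_i$. Therefore
\[
\frac{u_n}{\alpha_N\delta_n^\gamma}\to\Phi:=\sum_ia_i\lambda_iG(\cdot,\xi_i)\qquad\text{in }L^1(\B).
\]
Away from the $\xi_i$ the potential $|u_n|^{q_n-1}$ tends to $0$ in $L^{N/2}$, so $u_n\to0$ locally uniformly there by the Brezis--Kato argument \cite{BK}. By linear elliptic estimates the convergence to $\Phi$ holds in $C^1_{\rm loc}(\overline\B\setminus\{\xi_0,\dots,\xi_k\})$.

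\emph{Step 2: the equations.} For a ball $D\subset\B$ with outer normal $\n$, and for any $z\in\R^N$,
\[
\frac{\gamma\e_n}{q_n+1}\int_D|u_n|^{q_n+1}=\int_{\partial D}\Big[\big((x-z)\cdot\nabla u_n+\gamma u_n\big)\partial_\n u_n+(x-z)\cdot\n\Big(\frac{|u_n|^{q_n+1}}{q_n+1}-\frac{|\nabla u_n|^2}2\Big)\Big].
\]
By Step 1, each bubble contained in $D$ contributes $\gamma\e_n(\omega_N+o(1))$ to the left side. Taking $D=\B$ and $z=0$, we find that $\mathtt d_N\e_n/\delta_n^{2\gamma}$ converges to a positive multiple $\ell$ of $\int_{\partial\B}(\partial_\n\Phi)^2$. Since $\Phi\not\equiv0$, unique continuation gives $\ell>0$.

Near $\xi_i$ write $\Phi=a_i\lambda_i|x-\xi_i|^{-2\gamma}+R_i$ with $R_i$ harmonic. Take $D=B(\xi_i,t)$, divide by $\alpha_N^2\delta_n^{2\gamma}$, and let $n\to\infty$ and then $t\to0$. The choice $z=\xi_i$ gives $-a_i\lambda_iR_i(\xi_i)=\ell$, so $\lambda_i>0$. Since $z$ is arbitrary, we also get $\nabla R_i(\xi_i)=0$. With $\Lambda_i:=\lambda_i/\sqrt\ell$ these are the equations $\partial_{\Lambda_i}\Psi_k=0$ and $\nabla_{\xi_i}\Psi_k=0$.
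\end{proof}

\section{Reduction to a one-dimensional inequality}\label{sec:ineq}

In this section and the next, $k\ge3$ and $(\Lambda,\xi)$ is a critical point of $\Psi_k$.

\subsection{Preliminary properties}
Let
\[
x_i:=|\xi_i|^2,\qquad \nu_i:=1-x_i,\qquad \mu_i:=\Lambda_i\nu_i^{-\gamma},\qquad S_{ij}:=\frac{|\xi_i-\xi_j|^2}{\nu_i\nu_j}.
\]
The number $S_{ij}$ is $\sinh^2$ of half the hyperbolic distance between $\xi_i$ and $\xi_j$. For $S>0$ we use the positive decreasing functions
\[
g(S):=S^{-\gamma}-(1+S)^{-\gamma},\qquad K(S):=(1+S)^{-\gamma-1},\qquad h(S):=g(S)+K(S)=-\frac{Sg'(S)}\gamma .
\]
With $T=S/(1+S)$ we have $g=S^{-\gamma}(1-T^\gamma)$ and $h=S^{-\gamma}(1-T^{\gamma+1})$. Since $1-2\xi_i\cdot\xi_j+x_ix_j=\nu_i\nu_j(1+S_{ij})$,
\[
\Psi_k=\frac12\sum_i\mu_i^2-\sum_{i<j}a_ia_j\mu_i\mu_jg(S_{ij})-\sum_i\log\mu_i-\gamma\sum_i\log\nu_i .
\]
For $i\ne j$ set $w_{ij}:=\mu_i\mu_jg(S_{ij})$ and $W_{ij}:=\mu_i\mu_jh(S_{ij})$. Further, let
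\[
V_j:=\sum_{l\ge1,\,l\ne j}w_{jl},\qquad W:=\sum_{j\ge1}W_{0j},\qquad y:=\sum_{1\le i<j}W_{ij},\qquad b_i:=1+\sum_{j\ne i}a_ia_jW_{ij}.
\]
Differentiating $\Psi_k$ in the variables $(\mu,\xi)$, we obtain
\begin{gather}
\mu_0^2+\sum_{j\ge1}w_{0j}=1,\qquad \mu_j^2+w_{0j}=1+V_j\quad(1\le j\le k),\label{scale}\\
E_i:=\frac{b_i\xi_i}{\nu_i}+\sum_{j\ne i}a_ia_jW_{ij}\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^2}=0\quad(0\le i\le k).\label{force}
\end{gather}
In particular,
\begin{equation}\label{muj}
\mu_j^2=\mu_0^2+\sum_{l\ge1,\,l\ne j}w_{0l}+V_j\qquad(1\le j\le k).
\end{equation}

\begin{lemma}\label{lem:id}
We have $g(S_{ij})<1$ for $1\le i<j$, $\sum_{i=0}^k\xi_i=0$, and
\begin{equation}\label{quad}
\sum_{1\le i<j}b_ib_jS_{ij}=(1-y)(k+y)+(W-1)\sum_{j\ge1}b_j(1+S_{0j}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{muj}, both $\mu_i^2$ and $\mu_j^2$ exceed $\mu_i\mu_jg(S_{ij})$. Multiplying the two inequalities gives the first claim.

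Put $\hat b_i:=b_i/\nu_i$. The relations $\sum_iE_i=0$ and $\sum_i\xi_i\cdot E_i=0$ read
\[
\sum_i\hat b_i\xi_i=0,\qquad \sum_i\hat b_ix_i=W-y .
\]
In $\sum_i\big(2(\xi_i\cdot E_i)\xi_i-x_iE_i\big)=0$ the pair $\{i,j\}$ contributes $a_ia_jW_{ij}(\xi_i+\xi_j)$. Hence
\[
0=\sum_i\big(\hat b_ix_i+b_i-1\big)\xi_i=\sum_i\hat b_i\xi_i-\sum_i\xi_i=-\sum_i\xi_i .
\]
Finally, $b_0=1-W$ and $\sum_{j\ge1}b_j=k-W+2y$, so $\sum_i\hat b_i=k+1-W+y$. By Lagrange's identity,
\[
\sum_{0\le i<j}b_ib_jS_{ij}=\sum_{0\le i<j}\hat b_i\hat b_j|\xi_i-\xi_j|^2=(k+1-W+y)(W-y).
\]
The right side equals $(1-y)(k+y)+(W-1)\sum_{j\ge1}b_j$, and \eqref{quad} follows.
\end{proof}

\subsection{The outermost negative bubble}
We number the negative bubbles so that
\[
\sigma:=S_{01}=\max_{j\ge1}S_{0j}.
\]
Put $\tau:=\sigma/(1+\sigma)$, $q:=-\xi_0\cdot\xi_1$, $D:=1+2q+x_0x_1$, and define $r$ by
\begin{equation}\label{r}
1-r=\frac{(1+q)\nu_1}D .
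\end{equation}
If $\xi_0=0$, then $r=\tau=x_1$. In general $q^2\le x_0x_1$, so $D\ge(1+q)^2>0$ and
\begin{equation}\label{rprop}
r<1,\qquad (1-r)^2\le\frac{\nu_1^2}D,\qquad x_1\le r-q(1-r).
\end{equation}

\begin{lemma}\label{lem:radial}
We have
\[
W_{01}\ge r+\frac{1+\tau}2\sum_{j\ge2}W_{1j},\qquad\text{and}\qquad\frac{1+\tau}2\ge\frac1{1+(1+S_{1j})^{-1/2}}\quad\text{for }j\ge2 .
\]
\end{lemma}

\begin{proof}
For $j\ne1$ let $\mathbf v_j:=\xi_1+\nu_1(\xi_1-\xi_j)/|\xi_1-\xi_j|^2$. Then $E_1=0$ becomes
\begin{equation}\label{E1}
W_{01}\mathbf v_0=\xi_1+\sum_{j\ge2}W_{1j}\mathbf v_j .
\end{equation}
Use $2\xi_1\cdot(\xi_1-\xi_j)=|\xi_1-\xi_j|^2+\nu_j-\nu_1$ and the law of cosines. With $S_{jj}=0$, this gives
\[
\mathbf v_i\cdot\mathbf v_j=1+\frac{S_{1i}+S_{1j}-S_{ij}}{2S_{1i}S_{1j}} .
\]
Thus $|\mathbf v_0|^2=1/\tau$ and, as $S_{0j}\le\sigma$, $\mathbf v_0\cdot\mathbf v_j\ge1+\frac1{2\sigma}=\frac{1+\tau}{2\tau}$. Since $\tau=|\xi_0-\xi_1|^2/D$, we also have
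\[
\tau\,\mathbf v_0\cdot\xi_1=\frac{x_1(1+x_0)+q(1+x_1)}D=r .
\]
The first inequality follows on multiplying \eqref{E1} by $\tau\mathbf v_0$. The second is a rearrangement of $\big(\frac{1+\tau}{2\tau}\big)^2\le|\mathbf v_0|^2|\mathbf v_j|^2=\frac1\tau\big(1+\frac1{S_{1j}}\big)$.
\end{proof}

The next lemma is the geometric core of the proof. For $m\in\{3,4\}$ define
\[
\mathcal S_m(r):=\frac{2\,(mr+\frac1{50})}{(m-1)(1-r)^2},\qquad\qquad \bar\zeta:=\frac1{k-1}\sum_{j\ge2}\frac1{S_{1j}} .
\]
Without the term $\frac1{50}$, $\mathcal S_m(r)$ is the value of $S_{1j}$ for a centred regular simplex with $m$ vertices and radius $\sqrt r$.

\begin{lemma}\label{lem:geom}
We have $r>0$. If $r\le\frac12$, $m\in\{3,4\}$ and $k\ge m$, then $\bar\zeta\ge1/\mathcal S_m(r)$.
\end{lemma}

\begin{proof}
For $j\ge2$ let $\pi_j:=1+x_0-2\xi_0\cdot\xi_j$. Then
\[
\pi_j=\nu_j(1+\nu_0S_{0j})\le\nu_j(1+\nu_0\sigma)=\nu_j\,\frac{1+x_0+2q}{\nu_1},\qquad
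1+x_1-2\xi_1\cdot\xi_j=\nu_j(1+\nu_1S_{1j}).
\]
Eliminating $\nu_j$ gives
\[
\nu_1\pi_j(1+\nu_1S_{1j})\le(1+x_0+2q)(1+x_1-2\xi_1\cdot\xi_j).
\]
We sum over $j\ge2$ and use $\sum_{j\ge2}\xi_j=-\xi_0-\xi_1$:
\[
\nu_1^2\sum_{j\ge2}\pi_jS_{1j}\le(1+x_0+2q)\big(k-1+(k+1)x_1-2q\big)-\nu_1\big(k-1+(k+1)x_0-2q\big).
\]
Expanding and using \eqref{r}, the right side equals $2DX$, where $X:=kr-q-(1-r)x_0$. Hence $X>0$ and, by \eqref{rprop},
\begin{equation}\label{piS}
(1-r)^2\sum_{j\ge2}\pi_jS_{1j}\le2X .
\end{equation}

Suppose $r\le0$. Then \eqref{rprop} gives $q\le0$ and $q^2\le x_0x_1\le-q(1-r)x_0$. So $-q\le(1-r)x_0$ and $X\le0$, a contradiction. Thus $r>0$.

Next, $\sqrt{\pi_j}\ge1-\xi_0\cdot\xi_j$, so $\sum_{j\ge2}\sqrt{\pi_j}\ge k-1+x_0-q$. By the Cauchy--Schwarz inequality and \eqref{piS},
\[
\bar\zeta\ge\frac{(k-1+x_0-q)^2}{k-1}\cdot\frac{(1-r)^2}{2X}\ge(k-1+2x_0-2q)\frac{(1-r)^2}{2X}.
\]
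Let $\Theta:=(mr+\frac1{50})/(m-1)$, so that $\frac43r\le\Theta\le0.76$. It remains to prove that $X\le\Theta(k-1+2x_0-2q)$. As $(k-1)\Theta-kr\ge\frac1{50}$, it is enough to check that
\begin{equation}\label{goal}
q(2\Theta-1)\le\tfrac1{50}+x_0(1-r+2\Theta).
\end{equation}

\emph{Case 1: $q\ge0$.} By \eqref{rprop}, $x_1\le\frac12$, hence $x_0\ge2q^2$. We may assume that $A:=2\Theta-1\in(0,0.52]$. Then
\[
Aq-x_0(1-r+2\Theta)\le Aq-(3+2A)q^2\le\frac{A^2}{4(3+2A)}<\frac1{50}.
\]

\emph{Case 2: $q=-t<0$.} By \eqref{rprop}, $x_1\le r+t$, hence $x_0\ge t^2/(r+t)$. It suffices that $t(1-\frac83r)\le\frac1{50}+(1+\frac53r)\frac{t^2}{r+t}$, that is,
\[
\tfrac{13}3rt^2+\tfrac1{50}r+t\big(\tfrac1{50}-r+\tfrac83r^2\big)\ge0 .
\]
The first two terms add up to at least $0.58\,rt$, and $\frac1{50}-0.42r+\frac83r^2$ has negative discriminant. This proves \eqref{goal}.
\end{proof}

We now compare the rates of the bubbles. Let
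\[
\omega:=\mu_0g(\sigma),\qquad \kappa:=\frac{h(\sigma)}{g(\sigma)},
\]
so that $1<\kappa<1+1/\gamma$ by Lemma~\ref{lem:h}(a). Define $\mu_*>0$ by $\mu_*^2+\omega\mu_*=1$, and put
\[
w_*:=\omega\mu_*=1-\mu_*^2,\qquad W_*:=\kappa w_*=\mu_0\mu_*h(\sigma).
\]
These would be the values of $w_{01}$ and $W_{01}$ if $V_1$ were zero. Note that
\begin{equation}\label{mu0}
\mu_0^2=\frac{w_*^2}{(1-w_*)g(\sigma)^2}.
\end{equation}

\begin{proposition}\label{prop:key}
\begin{enumerate}[label=(\roman*)]
\item We have $\mu_0^2+kw_*\le1$, and $W_{0j}\ge W_*$ for all $j\ge1$.
\item Let $m\in\{3,4\}$, $k\ge m$, and let $Z>m-1$ solve $Z^2=(m-1)Z+g(\sigma)^{-2}$. If $W_*\le\frac12$, then
\begin{equation}\label{key}
r+Zw_*\sum_{j\ge2}\Phi_j\le W_*,\qquad
\Phi_j:=\frac{\frac{1+\tau}2h(S_{1j})-\frac{W_*}{2-w_*}g(S_{1j})}{1-\frac89g(S_{1j})}>0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Recall that $S_{0j}\le\sigma$. If $\mu_j\ge\mu_*$, then clearly $w_{0j}\ge w_*$ and $W_{0j}\ge W_*$. If $\mu_j<\mu_*$, then \eqref{scale} gives $w_{0j}\ge1-\mu_j^2>w_*$. So $\mu_0^2+kw_*\le1$, whence $w_*<\frac13$ and $W_*<1$. When $\mu_j<\mu_*$ we also have
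\[
W_{0j}\ge1-\mu_j^2+\mu_0\mu_jK(\sigma)\ge W_*,
\]
because the middle expression is concave in $\mu_j$ and equals $1$ at $0$ and $W_*$ at $\mu_*$.

(ii) Since $\mu_1^2+\omega\mu_1=1+V_1$, we have $\mu_1\ge\mu_*$ and $V_1\ge(\mu_1-\mu_*)(2\mu_*+\omega)$. Therefore
\begin{equation}\label{w01}
w_{01}\le w_*+\frac{w_*}{2-w_*}V_1,\qquad \mu_1^2=1-w_{01}+V_1\ge\mu_*^2+\tfrac45V_1 .
\end{equation}
Let $\underline\mu:=\min_{j\ge1}\mu_j$. By \eqref{muj},
\[
\mu_j^2\ge\frac{\omega^2}{g(\sigma)^2}+(m-1)\omega\underline\mu+V_j\qquad(j\ge1).
\]
This gives first $\underline\mu\ge Z\omega$ and then $\mu_j^2\ge Z^2\omega^2+V_j$. For $j\ge2$, both $V_1$ and $V_j$ are at least $w_{1j}$. By \eqref{w01} and the Cauchy--Schwarz inequality, $\mu_1\mu_j\ge Zw_*+\frac89w_{1j}$, that is,
\begin{equation}\label{prod}
\mu_1\mu_j\ge\frac{Zw_*}{1-\frac89g(S_{1j})}.
\end{equation}
As $W_{01}=\kappa w_{01}$, Lemma~\ref{lem:radial} and \eqref{w01} give
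\[
W_*\ge r+\sum_{j\ge2}\mu_1\mu_j\Big(\frac{1+\tau}2h(S_{1j})-\frac{W_*}{2-w_*}g(S_{1j})\Big).
\]
The brackets are positive since $\frac{W_*}{2-w_*}\le0.3$. Now \eqref{key} follows from \eqref{prod}.
\end{proof}

\section{Nonexistence}\label{sec:non}

\subsection{The dimensions $N=3,4$}

\begin{proposition}\label{prop:low}
If $N\in\{3,4\}$ and $k\ge3$, then $\Psi_k$ has no critical point.
\end{proposition}

\begin{proof}
Take $m=3$ and let $\bar w:=1/(Z+1)<\frac13$. The equation for $Z$ becomes
\begin{equation}\label{wbar}
3\bar w+\frac{\bar w^2}{(1-\bar w)g(\sigma)^2}=1 .
\end{equation}
By \eqref{mu0} and Proposition~\ref{prop:key}(i), $w_*\le\bar w$. Lemma~\ref{lem:wbar} then gives $W_*\le\kappa\bar w\le L$, where $L=\frac12$ if $N=3$ and $L=\frac5{12}$ if $N=4$. Moreover $Zw_*=(1-\bar w)w_*/\bar w\ge2W_*/(3L)$. From \eqref{key} and $r>0$ we infer
\begin{equation}\label{low}
0<r\le W_*\Big(1-\frac2{3L}\sum_{j\ge2}\Phi_j\Big)\le L-\frac43\cdot\frac1{k-1}\sum_{j\ge2}\Phi_j .
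\end{equation}
In particular Lemma~\ref{lem:geom} applies, and $\bar\zeta\ge(1-r)^2/(3r+0.02)$.

\emph{Case 1: $N=4$.} Here $\frac{W_*}{2-w_*}\le\frac14$. With $\zeta=1/S_{1j}$ and $T=1/(1+\zeta)$,
\[
\Phi_j\ge\frac{h(S_{1j})}2-\frac{g(S_{1j})}4=\frac{\zeta^2(3+\zeta)}{4(1+\zeta)^2}=\frac{\zeta+1-3T+2T^2}4\ge\frac\zeta4-\frac1{32}.
\]
So \eqref{low} gives $r+\frac13\bar\zeta\le\frac{11}{24}$, and hence $10r^2-6.065\,r+0.9725\le0$.

\emph{Case 2: $N=3$.} Here $\frac{W_*}{2-w_*}\le0.3$. By Lemmas~\ref{lem:id}, \ref{lem:radial} and \ref{lem:three}, $\Phi_j\ge\frac1{3S_{1j}}-0.018$. So \eqref{low} gives $r+\frac49\bar\zeta\le0.524$, and hence $31r^2-21.968\,r+3.90568\le0$.

Both quadratics have negative discriminant, which is a contradiction.
\end{proof}

\subsection{Bounds on the interactions for $N\ge5$}
From now on $m$ and $L$ depend on $N$ as in Table~\ref{tab:L}.

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c}
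$N$&$m$&$L$&$\mathcal S_m(L)$, rounded up&lower bounds for $F$ at the two ends\\\hline
$5$ to $7$&$3$&$0.32$&$2.1194$&$1.16$ and $1.30$\\
$8$ to $12$&$3$&$0.30$&$1.8776$&$1.76$ and $1.04$\\
$13$ to $42$&$4$&$0.26$&$1.2905$&$14$ and $1.5$\\
$43$ to $83$&$4$&$0.24$&$1.1312$&$19$ and $3.4$\\
$\ge84$&$4$&$0.21$&$0.9187$&$100$ for all $N\ge84$
\end{tabular}
\medskip
\caption{The constants in Lemma~\ref{lem:lower}.}\label{tab:L}
\end{table}

\begin{lemma}\label{lem:lower}
If $N\ge5$ and $k\ge m$, then $W_*>L$.
\end{lemma}

\begin{proof}
Suppose $W_*\le L$. By \eqref{key} and Lemma~\ref{lem:geom}, $0<r<L$ and $1/\bar\zeta\le\mathcal S_m(r)$. Lemma~\ref{lem:id}, Lemma~\ref{lem:h}(b) and Jensen's inequality give
\[
\sum_{j\ge2}h(S_{1j})\ge(m-1)\,h(\mathcal S_m(r)).
\]
Also $Zw_*\ge(m-1)\frac\gamma{\gamma+1}W_*$ and $\Phi_j\ge\big(\frac12-\frac L{2-L}\big)h(S_{1j})$. Thus \eqref{key} yields
\[
0<r\le W_*\big(1-Ch(\mathcal S_m(r))\big),\qquad C:=(m-1)^2\frac\gamma{\gamma+1}\Big(\frac12-\frac L{2-L}\Big).
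\]
Consequently $t:=L-r\ge LCh(\mathcal S_m(r))$.

On $[0,0.32]$ we have $(\log\mathcal S_m)'(s)\ge\frac1{s+1/150}+\frac2{1-s}$. The right side is decreasing there and exceeds $6$ at $s=0.32$. Hence $\mathcal S_m(r)\le\mathcal S_m(L)\mathrm e^{-6t}$. Since $S^\gamma h(S)$ is decreasing,
\[
t\ge LCh(\mathcal S_m(L))\,\mathrm e^{6\gamma t}\ge Ft,\qquad F:=6\,\mathrm e\,\gamma\,LC\,h(\mathcal S_m(L)).
\]
So it suffices to show that $F>1$.

For fixed $m$ and $L$, $F$ is a constant times $\frac{\gamma^2}{\gamma+1}S^{-\gamma}(1-T^{\gamma+1})$, with $S=\mathcal S_m(L)$ and $T=S/(1+S)$. This is log-concave in $\gamma$. In the first four rows of Table~\ref{tab:L} it is therefore enough to evaluate $F$ at the two ends of the range, and the results are in the last column. In the last row $S<1$, so $F$ is increasing in $\gamma$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $N\ge5$, $k\ge m$, and
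\begin{equation}\label{eta}
\eta\ge\max\Big\{\frac35\cdot\frac{(2/5)^\gamma}{1-(2/5)^\gamma},\ \frac{1+1/\gamma-L}{4L^2}\Big(\frac35\Big)^N\Big\}.
\end{equation}
Then $kL<W\le1+\eta$ and $(W-1)(1+\sigma)\le\frac53\eta$.
\end{lemma}

\begin{proof}
The lower bound follows from Proposition~\ref{prop:key}(i) and Lemma~\ref{lem:lower}. By Lemma~\ref{lem:h}(a) and \eqref{scale}, $W\le\kappa(1-\mu_0^2)$.

If $\tau\le\frac25$, we use $W-1\le\kappa-1=\tau^\gamma(1-\tau)/(1-\tau^\gamma)$ and $1+\sigma=1/(1-\tau)$. If $\tau\ge\frac25$, we use \eqref{mu0} and $w_*>L/\kappa$:
\[
W-1\le\frac{K(\sigma)}{g(\sigma)}-\frac{L^2}{(\kappa-L)g(\sigma)^2}\le\frac{\kappa-L}{4L^2}K(\sigma)^2\le\frac{1+1/\gamma-L}{4L^2}(1-\tau)^N .
\]
In both cases the two upper bounds follow.
\end{proof}

Condition \eqref{eta} holds with $\eta=0.01$ for all $N\ge13$, and with the values of $\eta$ in Table~\ref{tab:final} for the dimensions listed there. The inequality $kL<1+\eta$ then excludes
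\begin{equation}\label{excluded}
k\ge4\ \text{ for }\ 5\le N\le42,\qquad\qquad k\ge5\ \text{ for }\ N\ge43 .
\end{equation}

\subsection{The sharp thresholds}

\begin{proposition}\label{prop:sharp}
If $k=3$ and $5\le N\le12$, or if $k=4$ and $43\le N\le83$, then $\Psi_k$ has no critical point.
\end{proposition}

\begin{table}[ht]
\begin{tabular}{c|c||c|c|c|c||c|c|c|c}
$k$&$N$&$\eta$&$c_1$&$c_2$&$\theta$&$c\ge$&$A_0\ge$&$A_1\ge$&$\Pi\ge$\\\hline
$3$&$5$&$0.256$&$0.715$&$0.04$&$0.6$&$0.401$&$0.132$&$2.81$&$1.06$\\
$3$&$6,7$&$0.135$&$0.85$&$0.038$&$0.6$&$0.523$&$0.247$&$2.95$&$1.01$\\
$3$&$8,9$&$0.049$&$0.89$&$0.011$&$0.7$&$0.575$&$0.359$&$3.69$&$1.32$\\
$3$&$10,11$&$0.016$&$0.923$&$0.0035$&$0.74$&$0.608$&$0.407$&$4.02$&$1.13$\\
$3$&$12$&$0.0063$&$0.947$&$0.0011$&$0.74$&$0.627$&$0.426$&$4.04$&$1.01$\\
$4$&$43$ to $83$&$10^{-7}$&$0.999$&$10^{-7}$&$1.144$&$0.749$&$0.843$&$10.79$&$1.03$
\end{tabular}
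\medskip
\caption{The constants in Proposition~\ref{prop:sharp}. The numbers $\eta,c_1,c_2,\theta$ are chosen. The last four columns are computed from them and from $L$.}\label{tab:final}
\end{table}

\begin{proof}
We take $\eta,c_1,c_2,\theta$ from Table~\ref{tab:final}. By Lemma~\ref{lem:h}(c), with $S_*=3$ if $N=5$ and $S_*=2$ otherwise,
\begin{equation}\label{minor}
h(S)\ge c_1S^{-\gamma}-c_2\qquad\text{for all }S>0 .
\end{equation}
In this proof the indices $i,j$ run from $1$ to $k$, and $\operatorname{GM}$ denotes the geometric mean over all indices or over all pairs.

\emph{Step 1: the interactions with the positive bubble.} Let $p_i:=1-W_{0i}$. By Proposition~\ref{prop:key}(i) and Lemmas~\ref{lem:lower} and \ref{lem:upper}, we have $p_i\le\bar p:=1-L$ and $\sum_ip_i\ge k-1-\eta$. Hence $p_i\ge\underline p:=(k-1)L-\eta>0$, and $\sum_ip_i\ge(k-1)\bar p+\underline p$. By concavity of the logarithm, for $0\le t<\underline p$,
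\begin{equation}\label{GMp}
\operatorname{GM}(p_i-t)\ge\mathsf p(t):=\big[(\bar p-t)^{k-1}(\underline p-t)\big]^{1/k}.
\end{equation}
Set
\begin{gather*}
d:=c_2\bar p,\qquad c:=c_1\mathsf p(0),\qquad a:=\mathsf p\big((k-1)d\big),\\
B:=k-1-\frac{10}3\eta,\qquad P:=\frac2{k-1}+\frac{10\eta}{3k}+Bd .
\end{gather*}
In every row $B>0$ and $(k-1)d<\underline p$.

\emph{Step 2: passing to geometric means.} By \eqref{scale}, $\mu_i^2\ge1-w_{0i}\ge p_i$. Thus \eqref{minor} gives
\[
W_{ij}\ge z_{ij}-d,\qquad z_{ij}:=c_1\sqrt{p_ip_j}\,S_{ij}^{-\gamma}.
\]
Let $z:=\operatorname{GM}(z_{ij})$ and $\mathsf S:=\operatorname{GM}(S_{ij})$. Then
\begin{equation}\label{zS}
z\ge c\,\mathsf S^{-\gamma},\qquad y\ge\binom k2(z-d).
\end{equation}
Next,
\[
b_i=p_i+\sum_{j\ne i}W_{ij}\ge p_i-(k-1)d+(k-1)\prod_{j\ne i}z_{ij}^{1/(k-1)}>0 .
\]
The geometric mean is superadditive, so \eqref{GMp} gives $\operatorname{GM}(b_i)\ge a+(k-1)z$.

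We insert this in \eqref{quad}, using $\sum_ib_i=k-W+2y$, $S_{0i}\le\sigma$ and Lemma~\ref{lem:upper}:
\[
\binom k2\big(a+(k-1)z\big)^2\,\mathsf S\le(1-y)(k+y)+\tfrac53\eta\,(k-1+2y)\le k+\tfrac53(k-1)\eta-By .
\]
Together with \eqref{zS}, this yields
\begin{equation}\label{one}
\big(a+(k-1)z\big)^2\,\mathsf S\le P-Bz .
\end{equation}

\emph{Step 3: conclusion.} For $Y>0$ we have $X^2/Y\ge2\theta X-\theta^2Y$. Hence \eqref{one} implies $1/\mathsf S\ge A_0+A_1z$, where
\[
A_0:=\theta(2a-\theta P),\qquad A_1:=\theta\big(2(k-1)+\theta B\big).
\]
By \eqref{zS}, $z\ge c(A_0+A_1z)^\gamma$. In every row $A_0>0$ and $cA_1>1$, so necessarily $A_0+A_1z<1$. We may therefore replace $\gamma$ by its largest value $\bar\gamma$ in the row. The weighted arithmetic--geometric mean inequality gives
\[
z\ge c\,(A_0+A_1z)^{\bar\gamma}\ge\Pi z,\qquad \Pi:=\frac{\bar\gamma^{\bar\gamma}}{(\bar\gamma-1)^{\bar\gamma-1}}\,c\,A_0^{\bar\gamma-1}A_1 .
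\]
By Table~\ref{tab:final}, $\Pi>1$ in every row. Since $z>0$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parts}(ii)]
Proposition~\ref{prop:low}, \eqref{excluded} and Proposition~\ref{prop:sharp} together cover all the pairs $(N,k)$ in the statement. So $\Psi_k$ has no critical point, and the claim on solutions follows from Proposition~\ref{prop:limit}.
\end{proof}

\section{Existence for $k=4$ and $N\ge84$}\label{sec:ex}

Here we follow the scheme used in \cite{BDP,RVW} for segments and polygons: we eliminate the rates and look for sign changes of a function of the radius.

\begin{proof}[Proof of Theorem~\ref{thm:parts}(i)]
\emph{Step 1: the symmetric problem.} The group $\Gamma$ acts on $\mathcal M_4$ by moving the points and relabelling the negative bubbles as it permutes the $\theta_j$. By the uniqueness in Proposition~\ref{prop:red}, $\widetilde J_\e$ is invariant under this action. The configurations
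\[
\xi_0=0,\qquad \xi_j=\rho\theta_j,\qquad \Lambda_0=d_0,\qquad \Lambda_1=\dots=\Lambda_4=d_1,\qquad \rho\in(0,1),
\]
form an open subset of the fixed point set. Hence critical points of the restriction of $\widetilde J_\e$ to them give $\Gamma$-invariant solutions. On these configurations $\Psi_4$ equals
\[
\psi(d_0,d_1,\rho)=\tfrac12d_0^2+2A(\rho)d_1^2+4\beta(\rho)d_0d_1-\log d_0-4\log d_1,
\]
where $\beta=\rho^{-2\gamma}-1$ and
\[
A=(1-\rho^2)^{-2\gamma}-3\big(\tfrac83\rho^2\big)^{-\gamma}+3\big(1+\tfrac23\rho^2+\rho^4\big)^{-\gamma}.
\]
We have
\[
\mathcal T:=\frac{\rho^{N-1}A'}{2(N-2)}=\frac{\rho^N}{(1-\rho^2)^{N-1}}+\frac32\Big(\frac38\Big)^\gamma-\frac{\rho^N(1+3\rho^2)}{(1+\frac23\rho^2+\rho^4)^{\gamma+1}} .
\]
The last term is smaller than the second, because $1+\frac23\rho^2+\rho^4$ exceeds both $\frac83\rho^2$ and $\frac23\rho^2(1+3\rho^2)$. So $\mathcal T>0$, and $A$ increases from $-\infty$ to $+\infty$. Let $\rho_0$ be its zero.

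For $\rho>\rho_0$ the equations $\partial_{d_0}\psi=\partial_{d_1}\psi=0$ have exactly one solution $\mathbf d(\rho)$. It is given by $d_0=td_1$ and $d_1^{-2}=A+\beta t$, where $t>0$ solves $t^2+3\beta t=A$. At this point $4\beta d_0d_1<1$, so the Hessian of $\psi$ in $(d_0,d_1)$ is positive definite. The function $f(\rho):=\psi(\mathbf d(\rho),\rho)$ is analytic, and
\[
f'=4(N-2)\rho^{1-N}d_1^2\,(\mathcal T-t)
\]
has the sign of $Q:=\mathcal T^2+3\beta\mathcal T-A$.

\emph{Step 2: the sign of $Q$.} Clearly $Q(\rho_0)>0$, and $Q\to+\infty$ as $\rho\to1$. Let $\rho^2=x:=0.2464$ and $S:=\frac{8x}{3(1-x)^2}$. Then $S>1.15698$ and $S^\gamma\ge S^{41}>394$. We have
\[
\Big(\frac{1-x}\rho\Big)^{2\gamma}\mathcal T<\frac x{1-x}+\frac32S^{-\gamma}<1,\qquad (1-x)^{2\gamma}A>1-3S^{-\gamma},\qquad \beta<\rho^{-2\gamma}.
\]
Therefore
\[
(1-x)^{2\gamma}Q<\Big(\frac x{1-x}\Big)^{2\gamma}+\frac{15}2S^{-\gamma}-\frac{1-4x}{1-x}<3^{-82}+0.01904-0.0191<0 .
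\]
In particular $A>0$ at this radius, so $\sqrt x>\rho_0$. It follows that $f'$ changes sign at isolated zeros $\rho^{(1)}\in(\rho_0,\sqrt x)$ and $\rho^{(2)}\in(\sqrt x,1)$.

\emph{Step 3: the degree.} Use the coordinates $s=(d_0,d_1)-\mathbf d(\rho)$ and $\rho$. Then $s\cdot\nabla_s\psi>0$ for small $s\ne0$, and $\partial_\rho\psi=f'(\rho)$ at $s=0$. On a small cylinder around $(0,\rho^{(i)})$, thin in the $s$ directions, $\nabla\psi$ is thus homotopic to $(s,f'(\rho))$ without zeros on the boundary. Its degree there is $\pm1$. By the $C^1$ expansion in Proposition~\ref{prop:red}, for small $\e$ the restriction of $\widetilde J_\e$ has critical points converging to $(\mathbf d(\rho^{(i)}),\rho^{(i)})$, $i=1,2$. They give the required solutions, which are distinct because $\rho^{(1)}\ne\rho^{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Theorem~\ref{thm:parts}(ii). Solutions of type $(1,1)$ and $(1,2)$ exist for all $N\ge3$ by \cite{BMP} and \cite[Theorem 1.1]{BDP}. Solutions of type $(1,3)$ exist for $N\ge13$ by \cite[Theorem 1.1]{RVW}, and solutions of type $(1,4)$ exist for $N\ge84$ by Theorem~\ref{thm:parts}(i).
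\end{proof}

\appendix
\section{Some technical lemmas}

\begin{lemma}\label{lem:h}
\begin{enumerate}[label=(\alph*)]
\item The ratio $h/g$ is increasing in $S$, with values in $(1,1+1/\gamma)$.
\item Let $\gamma\ge1$. If $g(S)<1$, then $S>\frac12$. The function $\zeta\mapsto h(1/\zeta)$ is convex on $(0,2]$.
\item Let $\gamma\ge1$, $S_*\ge1$, $T_*=\frac{S_*}{1+S_*}$ and $\vartheta=\frac{\gamma+1}{\gamma(1+S_*)}$. For all $S>0$,
\[
h(S)\ge\big(1-(1-\vartheta)T_*^{\gamma+1}\big)S^{-\gamma}-\vartheta\,T_*^{\gamma+1}S_*^{-\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ratio $h/g=(1-T^{\gamma+1})/(1-T^\gamma)$ is the slope of the chord of the convex function $t^{1+1/\gamma}$ over $[T^\gamma,1]$.

(b) We have $g(\frac12)=2^\gamma-(\frac23)^\gamma>1$. The second derivative of $h(1/\zeta)=\zeta^\gamma\big(1-(1+\zeta)^{-\gamma-1}\big)$ is
\[
\gamma(\gamma-1)\zeta^{\gamma-2}\big(1-(1+\zeta)^{-\gamma-1}\big)+(\gamma+1)\zeta^{\gamma-1}(1+\zeta)^{-\gamma-3}\big(2\gamma+(\gamma-2)\zeta\big),
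\]
which is nonnegative for $\zeta\le2$.

(c) Since $\log T$ is concave in $\log S$, we have $T^{\gamma+1}\le T_*^{\gamma+1}(S/S_*)^{\gamma\vartheta}$. As $0<\vartheta\le1$, it follows that $S^{-\gamma}T^{\gamma+1}\le T_*^{\gamma+1}\big((1-\vartheta)S^{-\gamma}+\vartheta S_*^{-\gamma}\big)$.
\end{proof}

\begin{lemma}\label{lem:wbar}
Let $\bar w\in(0,\frac13)$ solve \eqref{wbar}. Then $\kappa\bar w\le\frac12$ if $N=3$, and $\kappa\bar w\le\frac5{12}$ if $N=4$.
\end{lemma}

\begin{proof}
The left side of \eqref{wbar} is increasing in $\bar w$. So, for $L<1$, the inequality $\kappa\bar w\le L$ is equivalent to
\[
L^2\ge g(\sigma)^2(\kappa-L)(\kappa-3L).
\]

If $N=3$, then $\kappa=1+s$ and $g(\sigma)=(1-\tau)^{3/2}/s$ with $s=\sqrt\tau+\tau$. For $L=\frac12$ the condition is $(1-\tau)^{-3}+s^{-2}\ge4$. The left side is convex in $\tau$, and its derivative vanishes at $\tau=\frac14$, where it equals $\frac{112}{27}>4$.

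If $N=4$, then $\kappa=1+\tau$ and $g(\sigma)=(1-\tau)^2/\tau$. For $L=\frac5{12}$ the condition is
\[
\frac{25}{144(1-\tau)^4}+\frac7{48\tau^2}-\frac1{3\tau}\ge1 .
\]
The left side is convex on $(0,1)$. At $\tau=\frac13$ its value exceeds $1.19$ and its derivative lies in $(0,0.4)$. So it is everywhere larger than $1.19-0.4/3>1$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $N=3$, $g(S)<1$ and $c=(1+S)^{-1/2}$. Then
\[
\frac{h(S)/(1+c)-0.3\,g(S)}{1-\frac89g(S)}\ge\frac1{3S}-0.018 .
\]
\end{lemma}

\begin{proof}
With $s=\sqrt T+T$ we have $g=c^3/s$ and $h=(1+s)g$. So the left side equals
\[
\frac{c^3}{1+c}\cdot\frac{s+0.7-0.3c}{s-\frac89c^3}.
\]
The second factor has positive denominator and is decreasing in $s$, and $s\le\frac{1+3T}2=2-\frac32c^2$. Since $1/S=c^2/(1-c^2)$, it is enough to prove that
\[
R(c):=\frac{2.7-3c-1.2c^2+1.5c^3}{2-1.5c^2-\frac89c^3}\ \ge\ M(c):=\frac{(\frac13+0.018)c^2-0.018}{c^3}
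\]
whenever the denominator of $R$ is positive. The function $M$ increases up to its maximum $0.597\ldots$, attained at $c=0.392\ldots$, and then decreases. Moreover $M(0.61)<\frac12$.

For $c\le0.61$ we show that $R\ge0.6$, that is, $1.5-3c-0.3c^2+\frac{61}{30}c^3\ge0$. This polynomial is decreasing on $[0,0.61]$ and exceeds $0.019$ at $0.61$.

For $c\ge0.61$ we show that $R\ge\frac12$, that is, $1.7-3c-0.45c^2+\frac{35}{18}c^3\ge0$. As $c^3\ge1.6c^2-0.64c$, this polynomial is at least $1.7-\frac{191}{45}c+\frac{479}{180}c^2$, which has negative discriminant.
\end{proof}

\end{document}
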